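\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Sharp regularity for the Schr\"odinger propagator]
{The sharp range of regularity for the Schr\"odinger propagator on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n\ge2$ and $2\le p\le\infty$ we show that the critical exponent in the estimate
$\|e^{it\Delta}f\|_{L^p(\T\times\Sn)}\le C\|f\|_{W^{\alpha,p}(\Sn)}$ is
\[
\alpha=\max\Big\{0,\ n\Big(\frac12-\frac1p\Big)-\frac12,\ n\Big(\frac12-\frac1p\Big)-\frac2p\Big\}.
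\]
At this exponent the estimate holds for $p=2$ and $4<p<\infty$, and it fails for $2<p\le \frac{2n}{n-1}$, $p=4$ and $p=\infty$. For $\frac{2n}{n-1}<p<4$ it is equivalent to Rudin's conjecture that the squares form a $\Lambda(p)$ set. The main step is an endpoint square function estimate for spherical harmonics in the full range $\frac{2n}{n-1}<p<\infty$, which we derive from the Euclidean local smoothing theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Laplace--Beltrami operator $\Delta$ of the round sphere $\Sn\subset\R^{n+1}$, $n\ge2$, acts on the spherical harmonics of degree $k$ as multiplication by $-\mu_k$, where $\mu_k=k(k+n-1)$. Let $P_k$ be the orthogonal projection onto these harmonics. The Cauchy problem $i\partial_tu+\Delta u=0$, $u(0,\cdot)=f$, is solved by
\[
e^{it\Delta}f=\sum_{k\ge0}e^{-it\mu_k}P_kf,\qquad t\in\T=\R/2\pi\mathbb Z .
\]
Put $\|f\|_{W^{\alpha,p}}=\|(1-\Delta)^{\alpha/2}f\|_{p}$. We ask for which $\alpha$ and $p$ the inequality
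\begin{equation}\label{main}
\|e^{it\Delta}f\|_{L^p(\T\times\Sn)}\le C\|f\|_{W^{\alpha,p}(\Sn)}
\end{equation}
holds for all smooth $f$. For $p\ge 2$, the Sobolev embedding gives it when $\alpha>n(\frac12-\frac1p)$. The question is how much is gained by integrating in time.

On the circle the critical exponent comes from the estimates of Zygmund \cite{Z} and Bourgain \cite{B93}. For $n\ge3$, Burq, G\'erard and Tzvetkov \cite{BGT} proved an $L^4$ estimate for data in $W^{\alpha,2}$, $\alpha>(n-2)/4$. Chen, Duong, Lee and Yan \cite{CDLY} showed that for $p=4$ and every $n\ge2$, \eqref{main} holds if $\alpha>(n-2)/4$ and fails if $\alpha<(n-2)/4$. They deduced the critical exponent when $n=2$ or $p\ge4$. For $n\ge3$ and $2<p<4$ they obtained the necessary condition and the sufficient condition
\begin{equation}\label{gap}
\alpha\ge\max\Big\{0,\,n\Big(\frac12-\frac1p\Big)-\frac2p\Big\},\qquad
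\alpha>(n-2)\Big(\frac12-\frac1p\Big),
\end{equation}
respectively.

Later work improves the sufficient condition. Huang and Sogge \cite{HS} found the optimal exponent for data in $W^{\alpha,2}$, but for such data Gaussian beams force a loss of $\frac{n-1}2(\frac12-\frac1p)$ derivatives. One can also combine the method of \cite{CDLY} with the local smoothing estimates on compact manifolds of Gan, He, Li and Wu \cite{GHLW} and X. Wang \cite{W1}. These are sharp for $p\ge2+8/(3n-3)$ when $n$ is odd, and for $p\ge 2+8/(3n-2-\frac4{n+1})$ when $n$ is even. By examples of Minicozzi and Sogge \cite{MS}, sharp local smoothing fails for general metrics when $p<2+8/(3n-2)$.

Our first result covers all exponents $p\ge 2$. Throughout the paper,
\begin{gather*}
r=\frac{2n}{n-1},\qquad \gamma(p)=n\Big(\frac12-\frac1p\Big)-\frac12,\\
\alpha(p,n)=\begin{cases}0,&2\le p\le r,\\ \gamma(p),& r\le p\le4,\\ n(\frac12-\frac1p)-\frac2p,&4\le p\le\infty.\end{cases}
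\end{gather*}
Recall that the squares form a \emph{$\Lambda(p)$ set} if $\|\sum_m a_me^{im^2t}\|_{L^p(\T)}\le C\|a\|_{\ell^2}$ for all finite sequences $(a_m)_{m\ge1}$.

\begin{thm}\label{T1}
Let $n\ge2$ and $2\le p\le\infty$. Then \eqref{main} holds for $\alpha>\alpha(p,n)$ and fails for $\alpha<\alpha(p,n)$. For $\alpha=\alpha(p,n)$:
\begin{enumerate}
\item[(i)] it holds if $p=2$ or $4<p<\infty$;
\item[(ii)] it fails if $2<p\le r$, $p=4$ or $p=\infty$;
\item[(iii)] if $r<p<4$, it holds if and only if the squares form a $\Lambda(p)$ set.
\end{enumerate}
\end{thm}

Thus neither condition in \eqref{gap} is sharp when $r<p<4$. On $\mathbb S^3$ with $p=3$, for instance, any $\alpha>0$ suffices, whereas \cite{CDLY} requires $\alpha>1/6$ and interpolation from \cite{GHLW} requires $\alpha>1/12$. Part (ii) settles the endpoint of the $L^4$ estimate of \cite{CDLY}. For $n\ge3$, part (i) already follows from $L^2$ bounds of Sogge \cite{So} and Bourgain \cite{B89}, as in Herr \cite{He}. On $\mathbb S^2$ that argument needs $p\ge6$.

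On $\mathbb S^2$ case (iii) is empty, so the classification is complete. For $n\ge3$ we do not decide case (iii): the $\Lambda(p)$ property is a conjecture of Rudin \cite{R}, and to our knowledge it is open for every $2<p<4$. A recent theorem of Demeter \cite{D} brings us within a logarithm of this endpoint.

\begin{cor}\label{C1}
Let $n\ge3$, $r<p\le4$ and $\sigma=\frac12-\frac1p$. Then
\begin{equation}\label{log}
\|e^{it\Delta}f\|_{L^p(\T\times\Sn)}\le C\big\|[\log(2-\Delta)]^{\sigma}f\big\|_{W^{\alpha(p,n),p}(\Sn)}.
\end{equation}
For $p=4$, the power $\sigma=1/4$ cannot be lowered.
\end{cor}

As in \cite{BGT,CDLY}, the arithmetic of the eigenvalues reduces the upper bounds to estimates for the square function
\[
Gf=\Big(\sum_{k\ge0}|P_kf|^2\Big)^{1/2}.
\]
Our second result gives the sharp bounds for $G$, with no loss above the critical exponent $r$.

\begin{thm}\label{T2}
Let $n\ge2$.
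\begin{enumerate}
\item[(a)] If $2\le p\le r$ and $\ve>0$, then $\|Gf\|_p\le C\|f\|_{W^{\ve,p}}$.
\item[(b)] If $r<p<\infty$, then $\|Gf\|_p\le C\|f\|_{W^{\gamma(p),r}}\le C'\|f\|_{W^{\gamma(p),p}}$.
\end{enumerate}
\end{thm}

Part (a) for $n=2$ is in \cite{CDLY}, where it is deduced from \cite{MSS}. Part (b) for $p\ge 2(n+1)/(n-1)$ follows from \cite{So}. For endpoint bounds for the Euclidean analogue, Stein's square function, see Lee, Rogers and Seeger \cite{LRS}. We use the following solution of Sogge's local smoothing conjecture.

\begin{thmA}
Let $n\ge2$. For every $\ve>0$ and every Schwartz function $g$,
\[
\big\|e^{it\sqrt{-\Delta_{\R^n}}}g\big\|_{L^r([1,2]\times\R^n)}\le C_\ve\|g\|_{W^{\ve,r}(\R^n)}.
\]
\end{thmA}

For $n=2$ this is due to Guth, Wang and Zhang \cite{GWZ}. For $n\ge3$ it is Theorem 1.1 of the recent preprint of OpenAI \cite{O}; see also the exposition \cite{W2}. Our negative results, and all our results on $\mathbb S^2$, are independent of \cite{O}.

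Part (a) of Theorem \ref{T2} follows from Theorem A by the Penrose transform. Y.~Wang and Yan \cite{WY} recently used a conformal change of variables in the same way on hyperbolic space. Most of the work is in part (b), where we adapt the $\ve$-removal scheme of Tao \cite{T}. That scheme needs an estimate on a ball of radius $R/N$, at frequency $N$, with a loss $R^\ve$ rather than $N^\ve$. We obtain it from a plane wave limit of Theorem A. It also needs a way to split the data among distant balls with control in both $L^2$ and $L^\infty$. For this we average over small rotations about the centres of the balls.

Section 2 derives Theorem \ref{T1} and Corollary \ref{C1} from Theorem \ref{T2}, which is proved in Section 3.

\section{Proof of Theorem \ref{T1}}

Implicit constants may depend on $n$, $\ve$ and the exponents. Let $d$ be the geodesic distance, and set
\[
\la=\frac{n-1}2=\frac nr,\qquad A=(\la^2-\Delta)^{1/2}.
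\]
Then $AP_k=(k+\la)P_k$ and $\gamma(p)=\la-n/p$. The letter $N$ ranges over $\{\frac12,1,2,4,\dots\}$. Fix $\beta\in C_c^\infty((\frac12,4))$ with $0\le\beta\le1$ and $\beta=1$ on $[1,2]$. Write $\beta_N=\beta(A/N)$ and
\[
I_N=\{k\ge 0:N\le k+\la<2N\},\qquad G_Nf=\Big(\sum_{k\in I_N}|P_kf|^2\Big)^{1/2}=G_N\beta_Nf .
\]

If $\psi\in C_c^\infty(\R)$ is constant near $0$, the kernel of $\psi(A/N)$ is
\begin{equation}\label{ker}
O_\nu\big(N^n(1+Nd(x,y))^{-\nu}\big)\quad\text{for every }\nu,
\end{equation}
with constants depending on the support and on finitely many derivatives of $\psi$; see \cite[\S2.6]{DX}. This gives the usual Bernstein inequalities. By interpolation between $L^2$ and $L^\infty$ it also gives
\begin{equation}\label{besov}
\sum_NN^{sr}\|\beta_Nf\|_r^r\lesssim\|f\|_{W^{s,r}}^r,\qquad s\in\R .
\end{equation}

Let $Z_k(x,y)$ be the kernel of $P_k$, and let $D_k=Z_k(x,x)\approx(k+1)^{2\la}$. Write $Z_k(x,y)=D_k^{1/2}\zeta_k(d(x,y))$. By \cite[Theorem 8.21.13]{Sz} and the bound $|Z_k|\le D_k$, we have $|\zeta_k(\theta)|\lesssim(\sin\theta)^{-\la}$ and
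\begin{equation}\label{szego}
\zeta_k(\theta)=\frac{c_k}{(\sin\theta)^{\la}}\Big[\cos\Big((k+\la)\theta-\frac{\la\pi}2\Big)+O\Big(\frac1{(k+1)\sin\theta}\Big)\Big]
\end{equation}
for $0<\theta<\pi$, where $c_k\approx1$.

Let $K_p(N)$ and $\Lambda_p(M)$ be the best constants in
\[
\Big\|\sum_{k\in I_N}a_ke^{-it\mu_k}\Big\|_{L^p(\T)}\le K_p(N)\|a\|_{\ell^2},\qquad
\Big\|\sum_{m=1}^Ma_me^{im^2t}\Big\|_{L^p(\T)}\le\Lambda_p(M)\|a\|_{\ell^2}.
\]
We use the following bounds from \cite{B89}, for $M\ge2$:
\begin{equation}\label{arith}
(\log M)^{1/4}\lesssim\Lambda_4(M)\lesssim M^\ve,\qquad \Lambda_p(M)\lesssim M^{\frac12-\frac2p}\quad(p>4).
\end{equation}

\begin{lemma}\label{Lar}
Let $2\le p<\infty$. Then $K_p(N)\le\Lambda_p(4N)$, and
\begin{gather}
\Big\|\sum_ka_ke^{-it\mu_k}\Big\|_{L^p(\T)}^2\lesssim\sum_NK_p(N)^2\sum_{k\in I_N}|a_k|^2,\label{LP}\\
\Lambda_p(M)\lesssim1+\max_{N\le M}K_p(N).\label{conv}
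\end{gather}
\end{lemma}

\begin{proof}
We have $4\mu_k+(n-1)^2=m^2$ with $m=2k+n-1$, and $k\in I_N$ means $2N\le m<4N$. Modulation and integer dilation preserve $L^p(\T)$ norms, so we may replace the frequencies $\mu_k$ by $m^2$. This gives the first claim. The Littlewood--Paley and Minkowski inequalities then give \eqref{LP}.

By \eqref{LP}, the right side of \eqref{conv} bounds the $\Lambda(p)$ constant of
\[
\{m^2:1\le m\le2M,\ m\equiv n-1 \ (\mathrm{mod}\ 2)\}.
\]
For odd $n$, \eqref{conv} follows by dilation. For even $n$, write $F=\sum_{m\le M}a_me^{im^2t}$ as $\sum_jF_j$, where $F_j$ collects the terms with $m/2^j$ an odd integer. Each $F_j$ is a dilate of a polynomial whose frequencies are odd squares. The projection onto the frequencies divisible by $4^j$ is a conditional expectation, so the $F_j$, taken in reverse order, are martingale differences. Burkholder's square function inequality gives $\|F\|_p^2\lesssim\sum_j\|F_j\|_p^2$, and \eqref{conv} follows.
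\end{proof}

The next standard lemma sums dyadic pieces without loss.

\begin{lemma}\label{Lsum}
Let $1\le q_0<p<q_1<\infty$ and $\kappa>0$. If $\|g_N\|_{q_i}\le a_NN^{\kappa(1/p-1/q_i)}$ for $i=0,1$ and all $N$, then $\|\sum_N|g_N|\|_p\lesssim\|a\|_{\ell^p}$.
\end{lemma}

\begin{proof}
We may assume $a_N>0$. The map $(c_N)\mapsto\sum c_N|g_N|/a_N$ is bounded from $\ell^1$ with the weight $N^{\kappa(1/p-1/q_i)}$ to $L^{q_i}$. By real interpolation \cite[Theorems 5.3.1 and 5.6.1]{BL} it is bounded from $\ell^p$ to $L^p$.
\end{proof}

\begin{proof}[Proof of the positive assertions in Theorem \ref{T1}]
The cases $p=2$ and $p=\infty$ follow from conservation of the $L^2$ norm and the Sobolev embedding.

Let $2<p\le4$. By Lemma \ref{Lar} and \eqref{arith},
\[
\|e^{it\Delta}f(x)\|_{L^p_t(\T)}\lesssim G\big((1-\Delta)^{\ve/2}f\big)(x).
\]
So Theorem \ref{T2} gives \eqref{main} for $\alpha>\alpha(p,n)$. If the squares form a $\Lambda(p)$ set, we may take $\ve=0$ here. When $p>r$, Theorem \ref{T2}(b) then gives \eqref{main} for $\alpha=\gamma(p)$.

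Let $4<p<\infty$ and $u_N=\sum_{k\in I_N}e^{-it\mu_k}P_kf$. Since $r\le4$, Theorem \ref{T2}(b) applied to $\beta_Nf$ and \eqref{arith} give, for $4<q<\infty$,
\[
\|u_N\|_{L^q(\T\times\Sn)}\le K_q(N)\|G_Nf\|_q\lesssim N^{\frac n2-\frac{n+2}q}\|\beta_Nf\|_r .
\]
Apply Lemma \ref{Lsum} with $\kappa=n+2$ and $a_N=CN^{\alpha(p,n)}\|\beta_Nf\|_r$. By \eqref{besov}, we have $\|a\|_{\ell^p}\le\|a\|_{\ell^r}\lesssim\|f\|_{W^{\alpha(p,n),r}}$. This proves (i).
\end{proof}

We turn to the lower bounds. Fix $x_0\in\Sn$.

\begin{lemma}\label{Lzyg}
For every finite sequence $(b_k)$,
\[
\int_\T\Big\|\sum_kb_ke^{-is\mu_k}Z_k(x_0,\cdot)\Big\|_{L^1(\Sn)}ds\gtrsim\Big(\sum_kD_k|b_k|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $a_k=D_k^{1/2}b_k$, and consider $F(s,\theta)=\sum a_ke^{-is\mu_k}\zeta_k(\theta)$ on $\T\times[\frac\pi3,\frac{2\pi}3]$. Orthogonality in $s$ and \eqref{szego} give $\|F\|_2\gtrsim\|a\|_{\ell^2}$.

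The numbers $k+l$ and $\mu_k+\mu_l$ determine $\{k,l\}$. Hence, as in \cite{Z}, the main terms in \eqref{szego} contribute $O(\|a\|_{\ell^2})$ to $\|F\|_4$. The error terms contribute $O(\sum|a_k|/(k+1))=O(\|a\|_{\ell^2})$. The lemma follows from $\|F\|_2^3\le\|F\|_1\|F\|_4^2$.
\end{proof}

\begin{prop}\label{Plow}
Let $2\le p\le\infty$, and let $B_p(N)$ be the norm of $f\mapsto e^{it\Delta}\beta_Nf$ from $L^p(\Sn)$ to $L^p(\T\times\Sn)$. Then $B_p(N)\gtrsim N^{\gamma(p)}K_p(N)$.
\end{prop}

\begin{proof}
For $h\in L^{p'}(\T)$ and $s\in\T$, let
\[
\widehat h(\mu)=\int_\T h(t)e^{-it\mu}dt,\qquad
g_s=\sum_k\beta\Big(\frac{k+\la}N\Big)\widehat h(\mu_k)e^{-is\mu_k}Z_k(x_0,\cdot).
\]
By Bernstein's inequality in $x$ and H\"older's inequality in $t$,
\[
\Big|\int_{\Sn}g_sf\Big|=\Big|\int_\T h(t-s)\,e^{it\Delta}\beta_Nf(x_0)\,dt\Big|\lesssim N^{n/p}B_p(N)\|h\|_{p'}\|f\|_\infty .
\]
Thus $\|g_s\|_1\lesssim N^{n/p}B_p(N)\|h\|_{p'}$ for every $s$. Lemma \ref{Lzyg} gives
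\[
N^\la\Big(\sum_{k\in I_N}|\widehat h(\mu_k)|^2\Big)^{1/2}\lesssim N^{n/p}B_p(N)\|h\|_{p'},
\]
which is the dual form of the claim.
\end{proof}

For small $p$ the obstruction is of Kakeya type. The next proof is Fefferman's argument \cite{F}, carried over to the sphere.

\begin{prop}\label{Pkak}
If $2<p<\infty$, then $\sup_k\|P_k\|_{L^p\to L^p}=\infty$.
\end{prop}

\begin{proof}
Suppose the supremum is finite, and let $q=p'<2$. By duality and the Marcinkiewicz--Zygmund theorem, the $P_k$ are uniformly bounded on $L^q(\ell^2)$.

Let $\eta>0$. The Besicovitch construction \cite[Chapter X, \S1]{St} gives $J$ rectangles $R_j$ of size $1\times J^{-1}$ in a fixed disc of $\R^2$ such that $|\bigcup R_j|<\eta$, while their translates by $2$ along the long sides are pairwise disjoint. Let $w=\delta_0k^{-1/2}$, where $\delta_0$ is a small constant and $k$ is large in terms of $J$. In each box $R_j\times[0,1]^{n-2}$ choose $\approx J^{-1}w^{1-n}$ segments of length $\frac12$ parallel to the long side of $R_j$. Keep them at distance at least $C_1w$ from one another and from the boundary of the box.

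The map $X\mapsto(1,X)/\sqrt{1+|X|^2}$ from $\R^n$ to $\Sn$ is bi-Lipschitz on bounded sets and sends lines into great circles. It sends a chosen segment and its translate to arcs $\Gamma(S)$ and $\Gamma(\widetilde S)$ of a unit speed great circle $\Gamma$. Here $|S|\approx|\widetilde S|\approx1$, and $c\le\tilde s-s\le\pi-c$ for $s\in S$ and $\tilde s\in\widetilde S$, with $c>0$ absolute. Write points near $\Gamma$ as $\sqrt{1-|v|^2}\,\Gamma(s)+v$, with $v$ orthogonal to the plane of $\Gamma$. In these coordinates surface measure is $ds\,dv$. Let $T$ and $\widetilde T$ be the tubes $|v|\le w$ over $S$ and $\widetilde S$. If $C_1$ is large, the tubes $\widetilde T$ are pairwise disjoint, $|\bigcup T|\lesssim\eta$, and $\sum|T|\approx\sum|\widetilde T|\approx1$.

Let $g_T=e^{i(k+\la)s}\mathbf 1_T$. For $x=(\tilde s,\tilde v)\in\widetilde T$ and $y=(s,v)\in T$ we have $d(x,y)=\tilde s-s+O(w^2)$. Write the cosine in \eqref{szego} as a sum of two exponentials, and integrate the oscillating one by parts in $s$. This gives
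\[
|P_kg_T(x)|\gtrsim k^\la w^{n-1}\big(1-O(\delta_0^2)-O(k^{-1})\big)\gtrsim1,\qquad x\in\widetilde T,
\]
once $\delta_0$ is fixed small enough. By H\"older's inequality,
\[
1\lesssim\int\Big(\sum_T|P_kg_T|^2\Big)^{q/2}\lesssim\int\Big(\sum_T\mathbf 1_T\Big)^{q/2}\lesssim\eta^{1-q/2},
\]
which is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of the negative assertions in Theorem \ref{T1}]
Assume \eqref{main}. Testing on spherical harmonics gives $\alpha\ge0$. Also $B_p(N)\lesssim N^\alpha$, so Proposition \ref{Plow} gives
\begin{equation}\label{nec}
K_p(N)\lesssim N^{\alpha-\gamma(p)}.
\end{equation}
For large $N$ we have $K_p(N)\gtrsim\max\{1,N^{1/2-2/p}\}$. To see this, take a single frequency, or take $a_k=1$ and $|t|\le cN^{-2}$. Hence $\alpha\ge\alpha(p,n)$.

Now let $\alpha=\alpha(p,n)$. If $2<p\le r$, then $\alpha=0$. Since $2\pi P_kf=\int_\T e^{it\mu_k}e^{it\Delta}f\,dt$, \eqref{main} contradicts Proposition \ref{Pkak}.

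If $r<p\le4$, then \eqref{nec} and \eqref{conv} show that the squares form a $\Lambda(p)$ set. This completes (iii). For $p=4$ it contradicts \eqref{arith}.

If $p=\infty$, then $\alpha=n/2$. Take $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. By \eqref{main} and \eqref{ker}, the kernel of $e^{is\Delta}(1-\Delta)^{-n/4}\psi(A/N)$ at $x_0$ has $L^1$ norm bounded uniformly in $s$ and $N$. Lemma \ref{Lzyg} then gives $\sum_kD_k(1+\mu_k)^{-n/2}<\infty$, which is false.
\end{proof}

\begin{rem}
For $1<p<2$, \eqref{main} holds if and only if $\alpha\ge n(\frac1p-\frac12)$. Sufficiency follows from the embedding $W^{\alpha,p}\subset L^2$. For necessity take $f=\beta_N\delta_{x_0}$. The right side of \eqref{main} is $O(N^{\alpha+n-n/p})$, and the left side is $\gtrsim N^{n/2}$ by Lemma \ref{Lzyg}.
\end{rem}

\begin{proof}[Proof of Corollary \ref{C1}]
Demeter \cite[Theorem 1.1]{D} proved that $\Lambda_4(M)\lesssim(\log M)^{1/4}$ for $M\ge 2$. By H\"older's inequality, $\Lambda_p(M)\lesssim(\log M)^{1/2-1/p}$ for $2\le p\le4$. Lemma \ref{Lar} gives
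\[
\|e^{it\Delta}f(x)\|_{L^p_t(\T)}\lesssim G\big([\log(2-\Delta)]^{\sigma}f\big)(x),
\]
and \eqref{log} follows from Theorem \ref{T2}(b).

Conversely, suppose \eqref{log} holds for $p=4$ and some $\sigma$. Then $B_4(N)\lesssim N^{\gamma(4)}(\log N)^\sigma$ for $N\ge2$. Proposition \ref{Plow}, \eqref{conv} and \eqref{arith} force $\sigma\ge1/4$.
\end{proof}

The last argument also applies on $\mathbb S^2$, where we do not determine the optimal power of the logarithm.

\section{Proof of Theorem \ref{T2}}

Scaling and complex conjugation turn Theorem A into
\begin{equation}\label{scaled}
\big\|e^{\pm it\sqrt{-\Delta_{\R^n}}}g\big\|_{L^r([\tau,2\tau]\times\R^n)}\lesssim\tau^{1/r}\|(1-\tau^2\Delta_{\R^n})^{\ve/2}g\|_r,\qquad\tau>0 .
\end{equation}
Sum over dyadic $\tau$ and use Mikhlin's theorem; the low frequencies are handled by convolution with a Schwartz function. We find that a Euclidean wave $v$ with data $v_0,v_1\in C_c^\infty(\R^n)$ satisfies, on any bounded time interval $I$,
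\begin{equation}\label{wave}
\|v\|_{L^r(I\times\R^n)}\le C_{I,\ve}\big(\|v_0\|_{W^{\ve,r}}+\|v_1\|_{W^{\ve-1,r}}\big).
\end{equation}

\begin{prop}\label{Ppen}
For every $\ve>0$, $\|e^{itA}f\|_{L^r([-\frac\pi2,\frac\pi2]\times\Sn)}\lesssim\|f\|_{W^{\ve,r}}$.
\end{prop}

\begin{proof}
The function $u=e^{itA}f$ solves $(\partial_t^2-\Delta+\la^2)u=0$. Write $x=(x^0,x')\in\Sn$ and $\Omega=\cos t+x^0$. The Penrose map
\[
(t,x)\mapsto(T,X)=\Omega^{-1}(\sin t,x')
\]
is a conformal diffeomorphism from $\{|t|<\pi,\ \Omega>0\}$ onto $\R^{1+n}$, and $v(T,X)=\Omega^\la u(t,x)$ solves $\partial_T^2v=\Delta_{\R^n}v$; see \cite[Appendix A.4]{Ho}. At $t=0$ the map is stereographic projection, and the data of $v$ are $\Omega^\la f$ and $i\Omega^{\la+1}Af$.

The set $\mathcal C=\{|t|\le\frac\pi2,\ x^0\ge\frac12\}$ is a compact subset of the domain. By finite speed of propagation, we may multiply the data of $v$ by a fixed function in $C_c^\infty(\R^n)$ without changing $v$ on the image of $\mathcal C$. Sobolev norms are locally invariant under diffeomorphisms and under multiplication by smooth functions. So \eqref{wave} gives
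\[
\|u\|_{L^r(\mathcal C)}\lesssim\|f\|_{W^{\ve,r}}+\|Af\|_{W^{\ve-1,r}}\lesssim\|f\|_{W^{\ve,r}}.
\]
Finitely many rotations of $\mathcal C$ cover $[-\frac\pi2,\frac\pi2]\times\Sn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
If $f$ is even or odd, all the degrees occurring in $f$ have the same parity. Then
\[
\pi\,Gf(x)^2=\int_{-\pi/2}^{\pi/2}|e^{itA}f(x)|^2\,dt .
\]
Split a general $f$ into its even and odd parts. H\"older's inequality and Proposition \ref{Ppen} give the case $p=r$. Interpolating with the trivial $L^2$ bound for $f\mapsto(P_kf)_{k\in I_N}$, we get
\begin{equation}\label{glob}
\|G_Nf\|_p\lesssim N^\ve\|f\|_p,\qquad2\le p\le r .
\end{equation}
Apply this to $\beta_Nf$, with $\ve/2$ in place of $\ve$, and sum over $N$.
\end{proof}

For part (b) we first pass from Theorem A to superpositions of plane waves. Let $\phi(s)=\frac1{2\pi}\int e^{is\tau}\beta(\tau)\,d\tau$. For a function $F$ on $\R\times\mathbb S^{n-1}$, define
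\[
WF(t,z)=\int_{\mathbb S^{n-1}}\int_\R\phi(t+z\cdot\omega-s)F(s,\omega)\,ds\,d\omega,\qquad(t,z)\in\R\times\R^n .
\]

\begin{lemma}\label{Lplane}
For $R\ge1$, $\|WF\|_{L^r(\R\times\{|z|\le R\})}\lesssim R^\ve\|F\|_r$.
\end{lemma}

\begin{proof}
Suppose first that $F$ is supported in $|s|\le R$. Put $\rho=100R^{n+4}$ and $g(y)=F(|y|-\rho,y/|y|)$, so that $\|g\|_r\approx\rho^{(n-1)/r}\|F\|_r$. Let
\[
\mathcal K_t(y)=\int_{\R^n} e^{iy\cdot\xi+it|\xi|}|\xi|^{-\la}\beta(|\xi|)\,d\xi .
\]
By \eqref{scaled},
\begin{equation}\label{Kg}
\|\mathcal K_t*g\|_{L^r([\rho/2,2\rho]\times\R^n)}\lesssim\rho^{1/r+\ve}\|g\|_r\approx\rho^{\la+\ve}\|F\|_r .
\end{equation}
Use polar coordinates and the asymptotics of the Fourier transform of the measure on $\mathbb S^{n-1}$. For $t\approx|y|\approx\rho$ they give
\[
\mathcal K_t(y)=c|y|^{-\la}\phi(t-|y|)+O(\rho^{-\la-1}),\qquad c\ne0 .
\]
If $y=(\rho+s)\omega$ and $|s|,|z|\le R$, then $|y-z|=\rho+s-z\cdot\omega+O(R^2/\rho)$ and $dy=\rho^{2\la}(1+O(R/\rho))\,ds\,d\omega$. Hence, for $|t|\le3R$ and $|z|\le R$,
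\[
\mathcal K_{\rho+t}*g(z)=c\rho^\la\big[WF(t,z)+O(R^3\rho^{-1}\|F\|_r)\big].
\]
With \eqref{Kg} and a smaller $\ve$, this proves the bound on $\{|t|\le3R,\ |z|\le R\}$.

In general, write $F=\sum_mF_m$, where $F_m$ is the restriction of $F$ to $-R\le s-2mR<R$. By translation invariance and bounded overlap, the parts of the $WF_m$ with $|t-2mR|\le3R$ add up to an acceptable term. For $|z|\le R$, the remaining parts add up to at most
\[
C\int_{\mathbb S^{n-1}}\int_{|t-s|\ge2R}|t-s|^{-n-2}|F(s,\omega)|\,ds\,d\omega .
\]
By Young's inequality, this has norm $O(\|F\|_r)$ in $L^r(\R\times\{|z|\le R\})$.
\end{proof}

Put $H_Nf=N^{-\la}G_Nf$. Since $|P_kf|^2\le D_k\|P_kf\|_2^2$, we have
\begin{equation}\label{triv}
H_Nf(x)\lesssim\|f\|_2\lesssim\|f\|_r .
\end{equation}
Below, $B(x,\rho)$ is a closed geodesic ball.

\begin{lemma}\label{Lball}
If $R\ge1$ and $E\subset B(x_0,R/N)$ is $1/N$-separated, then
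\[
\sum_{x\in E}H_Nf(x)^r\lesssim R^\ve\|f\|_r^r .
\]
\end{lemma}

\begin{proof}
We claim that for all $R\ge1$,
\begin{equation}\label{loc}
\|G_Nf\|_{L^r(B(x_0,R/N))}\lesssim R^\ve\|f\|_r .
\end{equation}
This implies the lemma. Indeed, $P_kf=\beta_NP_kf$ for $k\in I_N$, and $\la r=n$. So \eqref{ker} and the inequalities of Minkowski and H\"older give
\[
H_Nf(x)^r\lesssim\int(1+Nd(x,y))^{-n-3}G_Nf(y)^r\,dy .
\]
The sum of the weights over $x\in E$ is bounded, and it is $O(4^{-j})$ when $d(y,x_0)\ge2^jR/N$. Now apply \eqref{loc} with the radii $2^jR$ and sum over $j$.

To prove \eqref{loc} we may assume that $f$ is real. By \eqref{glob} we may also assume that $N$ is large and $R\le N^{1/(2n+6)}$. Identify $x_0^\perp$ with $\R^n$, and write
\[
x=\exp_{x_0}(z/N),\quad|z|\le R,\qquad y=\cos\theta\,x_0+\sin\theta\,\omega,\quad\omega\in\mathbb S^{n-1}.
\]
Then $\cos d(x,y)=\cos(\theta-z\cdot\omega/N)+O(R^2/N^2)$. If $\sin\theta\ge2R/N$, it follows that
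\[
d(x,y)=\theta-\frac{z\cdot\omega}N+O\Big(\frac{R^2}{N^2\sin\theta}\Big).
\]
By \eqref{szego}, for $k\in I_N$,
\[
\zeta_k(d(x,y))=\frac{c_k}{(\sin\theta)^\la}\cos\Big((k+\la)\Big(\theta-\frac{z\cdot\omega}N\Big)-\frac{\la\pi}2\Big)+e_{k,x}(y).
\]
Here $|e_{k,x}|\lesssim R^2N^{-1}(\sin\theta)^{-\la-1}$ when $\sin\theta\ge2R/N$. Elsewhere, $|e_{k,x}|\lesssim(\sin\theta)^{-\la}+(\sin d(x,y))^{-\la}$. As $(\la+1)r'=n$, we get
\begin{equation}\label{err}
\|e_{k,x}\|_{r'}\lesssim R^2N^{-1}\log N .
\end{equation}

Let $F(\theta,\omega)=(\sin\theta)^\la f(y)$ for $0<\theta<\pi$, and $F=0$ otherwise. Since $dy=(\sin\theta)^{2\la}d\theta\,d\omega$ and $\la r=n>2\la$, we have $\|F\|_r\le\|f\|_r$. Put $F_N(s,\omega)=F(s/N,\omega)$ and $w(t,z)=WF_N(Nt,z)$. By Lemma \ref{Lplane},
\begin{equation}\label{wb}
\|w\|_{L^r(\R\times\{|z|\le R\})}\lesssim R^\ve\|f\|_r .
\end{equation}
The Fourier transform of $w$ in $t$ is
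\[
\widehat w(\tau,z)=\beta(\tau/N)\iint e^{-i\tau(\theta-z\cdot\omega/N)}F(\theta,\omega)\,d\theta\,d\omega .
\]
Because $F$ is real, \eqref{err} yields
\[
N^{-\la}|P_kf(x)|\lesssim|\widehat w(k+\la,z)|+R^2N^{-1}\log N\,\|f\|_r,\qquad k\in I_N .
\]
By the decay of $\phi$, the integral of $|w(t,z)|$ over $t\notin[-\frac\pi2,\frac{3\pi}2]$ is $O(N^{-2}\|f\|_r)$. On $[-\frac\pi2,\frac{3\pi}2]$ we use the inequalities of Bessel and H\"older. Thus
\[
N^{-\la}G_Nf(x)\lesssim\|w(\cdot,z)\|_{L^r(\R)}+R^2N^{-1/2}\log N\,\|f\|_r .
\]
Take $L^r$ norms over $|z|\le R$, noting that $dx\approx N^{-n}dz$ and $R^{2+n/r}\le N^{1/4}$. Then \eqref{wb} gives \eqref{loc}.
\end{proof}

The key step is to extend this bound to many distant balls with no further loss. Let $C_0=4n+9$.

\begin{lemma}\label{Lsparse}
Let $M\ge2$ and $R\ge1$. Suppose that the points $x_1,\dots,x_J\in\Sn$, $J\le M$, satisfy
\[
N\sin d(x_i,x_j)\ge(MR)^{C_0}\qquad(i\ne j).
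\]
If $E\subset\bigcup_jB(x_j,R/N)$ is $1/N$-separated and $\#E\le M$, then
\[
\sum_{x\in E}H_Nf(x)^r\lesssim R^\ve\|f\|_r^r .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{Lball} we may assume $J\ge2$, so that $N\ge2^{C_0}$. Put $Q=MR$, $\delta=Q^{-2}$ and $\eta=Q^{-2n-2}$.

Take a smooth function $\psi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let
\[
\chi(y)=\prod_{i<j}\psi\big(\eta^{-1}\operatorname{dist}(y,\operatorname{span}\{x_i,x_j\})\big),\qquad y\in\Sn .
\]
Then $|\nabla\chi|\lesssim M^2/\eta$, and $\chi=1$ outside a set of measure $O(M^2\eta)=O(Q^{-2n})$. Since $\frac12-\frac1r=\frac1{2n}$, \eqref{triv} and H\"older's inequality give
\begin{equation}\label{cut}
H_N((1-\chi)f)\lesssim Q^{-1}\|f\|_r .
\end{equation}

The rotations fixing $x_j$ form a copy of $SO(n)$. Let $\mathfrak k_j$ be its Lie algebra, viewed as a space of vector fields on $\Sn$. On this group choose a smooth probability density $\varphi$ that is invariant under inversion, is supported within distance $\delta$ of the identity, and has $\|\nabla\varphi\|_1\lesssim\delta^{-1}$. Define
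\[
S_jg(y)=\int\varphi(O)g(O^{-1}y)\,dO,\qquad U_jf=\beta_NS_j(\chi f).
\]
The operator $S_j$ is self-adjoint, commutes with every $P_k$, and is a contraction on every $L^p$. Moreover,
\begin{equation}\label{smooth}
\|XS_jg\|_2\lesssim\delta^{-1}\|g\|_2\qquad(X\in\mathfrak k_j,\ |X|\lesssim1).
\end{equation}

The rotations in the support of $\varphi$ move points of $B(x_j,R/N)$ by $O(\delta R/N)$. For $k\in I_N$, Bernstein's inequality gives $\|\nabla P_kg\|_\infty\lesssim N^{\la+1}\|P_kg\|_2$. Hence $H_N(g-S_jg)\lesssim\delta R\|g\|_2$ on that ball. Together with \eqref{cut}, this gives
\[
H_Nf\le H_N(U_jf)+CQ^{-1}\|f\|_r\quad\text{on }B(x_j,R/N).
\]
By Lemma \ref{Lball}, it remains to prove that $\sum_j\|U_jf\|_r^r\lesssim\|f\|_r^r$. The $U_j$ are uniformly bounded on $L^\infty$ and on $L^2$. By interpolation it is enough to prove $\sum_j\|U_jf\|_2^2\lesssim\|f\|_2^2$. By Schur's test, this follows from
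\begin{equation}\label{orth}
\|U_iU_j^*\|_{L^2\to L^2}\lesssim M^{-1}\qquad(i\ne j).
\end{equation}

Let $\|f_1\|_2=\|f_2\|_2=1$. Then $\langle U_j^*f_1,U_i^*f_2\rangle=\langle g,\chi^2h\rangle$, where $g=S_j\beta_Nf_1$ and $h=S_i\beta_Nf_2$. Choose coordinates $(y_0,\dots,y_n)$ in which $x_i=e_0$ and $x_j=\cos\vartheta\,e_0+\sin\vartheta\,e_1$, with $\vartheta=d(x_i,x_j)$. Let $L_{ab}=y_a\partial_b-y_b\partial_a$. Since $\Delta=\sum_{a<b}L_{ab}^2$, we can write
\[
h=\sum_{a<b}L_{ab}w_{ab},\qquad w_{ab}=L_{ab}S_i\Delta^{-1}\beta_Nf_2 .
\]
Rotation fields preserve degrees, and they have norm $O(N)$ on functions of degree $O(N)$. The commutator of two rotation fields is again one. So \eqref{smooth} gives
\begin{equation}\label{wab}
\|w_{ab}\|_2\lesssim N^{-1},\qquad\|Yw_{ab}\|_2\lesssim\delta^{-1}N^{-1}\quad(Y\in\mathfrak k_i,\ |Y|\lesssim1).
\end{equation}

We now express every $L_{ab}$ through $\mathfrak k_i$ and $\mathfrak k_j$. For $1\le a<b$ we have $L_{ab}\in\mathfrak k_i$. For $b\ge2$ the field $X_b=\cos\vartheta\,L_{1b}-\sin\vartheta\,L_{0b}$ lies in $\mathfrak k_j$. With $y''=(y_2,\dots,y_n)$,
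\[
L_{0b}=\frac{\cos\vartheta\,L_{1b}-X_b}{\sin\vartheta},\qquad
L_{01}=\sum_{b\ge2}\frac{y_b}{|y''|^2}\,(y_1L_{0b}-y_0L_{1b}).
\]
On the support of $\chi$ we have $|y''|\ge\eta$. Thus each $\chi^2L_{ab}$ is a sum of $O(1)$ terms $cX$ and $cY$, where $X\in\mathfrak k_j$ and $Y\in\mathfrak k_i$ have bounded norm and $\|c\|_{C^1}\lesssim M^2\eta^{-2}/\sin\vartheta$.

We bound $\langle g,cYw_{ab}\rangle$ directly by \eqref{wab}. In $\langle g,cXw_{ab}\rangle$ we integrate by parts, and then use \eqref{smooth} for $g$ and \eqref{wab}. The result is
\[
|\langle g,\chi^2h\rangle|\lesssim\frac{M^2}{\eta^2\delta N\sin\vartheta}\le Q^{4n+8-C_0}\le M^{-1},
\]
which proves \eqref{orth}.
\end{proof}

The covering argument in the next proof is due to Tao \cite{T}.

\begin{lemma}\label{Lall}
For every $1/N$-separated set $E\subset\Sn$,
\[
\sum_{x\in E}H_Nf(x)^r\lesssim(\#E)^\ve\|f\|_r^r .
\]
\end{lemma}

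\begin{proof}
We may assume that $E$ has diameter at most $\pi/2$ and, by \eqref{triv}, that $M=\#E\ge2$. Fix an integer $\ell>2/\ve$. Define
\[
R_0=1,\qquad R_{m+1}=R_m+2(2MR_m)^{C_0},
\]
so that $2R_m\le M^{C(\ell)}$ for $m\le\ell$. Let $\nu_m(x)=\#(E\cap B(x,R_m/N))$. Since $\nu_0\ge1$ and $\nu_\ell\le M$ on $E$, the sets
\[
E_m=\{x\in E:\nu_m(x)\ge M^{m/\ell},\ \nu_{m+1}(x)\le M^{(m+1)/\ell}\},\qquad0\le m<\ell,
\]
cover $E$.

Let $Y_m$ be a maximal subset of $E_m$ with mutual distances greater than $2R_m/N$. The balls $B(y,2R_m/N)$, $y\in Y_m$, cover $E_m$. The balls $B(y,R_m/N)$ are disjoint, and each contains at least $M^{m/\ell}$ points of $E$. So at most $M^{1/\ell}$ points of $Y_m$ lie within distance $(R_{m+1}-R_m)/N$ of a given $y\in Y_m$, counting $y$ itself.

Greedy colouring therefore splits $Y_m$ into at most $M^{1/\ell}$ classes, each with mutual distances greater than $2(2MR_m)^{C_0}/N$. Each class satisfies the hypothesis of Lemma \ref{Lsparse} with $R=2R_m$. Hence, for every $\ve'>0$,
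\[
\sum_{x\in E}H_Nf(x)^r\le C_{\ve'}\,\ell M^{1/\ell+C(\ell)\ve'}\|f\|_r^r .
\]
Take $\ve'=\ve/(2C(\ell))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Let $r<q<\infty$ and $\|f\|_r=1$. For $\tau>0$, let $E$ be a maximal $1/N$-separated subset of $\{H_Nf>\tau\}$. Lemma \ref{Lall} gives $\tau^r\#E\lesssim(\#E)^\ve$, so
\[
|\{H_Nf>\tau\}|\lesssim N^{-n}\#E\lesssim N^{-n}\tau^{-r/(1-\ve)}.
\]
By \eqref{triv}, this set is empty for $\tau\ge C$. Choose $\ve$ with $r/(1-\ve)<q$, and integrate against $\tau^{q-1}d\tau$. We get $\|H_Nf\|_q\lesssim N^{-n/q}$. Applying this to $\beta_Nf$, we obtain for every $f$
\[
\|G_Nf\|_q\lesssim N^{\gamma(q)}\|\beta_Nf\|_r,\qquad r<q<\infty .
\]
Finally, choose $r<q_0<p<q_1<\infty$, and use Lemma \ref{Lsum} with $\kappa=n$ and $a_N=CN^{\gamma(p)}\|\beta_Nf\|_r$. By \eqref{besov},
\[
\|Gf\|_p\le\Big\|\sum_NG_Nf\Big\|_p\lesssim\|a\|_{\ell^p}\le\|a\|_{\ell^r}\lesssim\|f\|_{W^{\gamma(p),r}} .\qedhere
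\]
\end{proof}

\end{document}
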